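\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathscr M}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\conv}{conv}

\title[Unital $\ell$-groups in dimension two]{Finitely presented
lattice-ordered abelian groups with order-unit in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lattice-ordered abelian group, order-unit, MV-algebra,
isomorphism problem, rational polyhedron, Ehrhart quasi-polynomial,
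modular curve, nodal slide.}
\subjclass[2020]{Primary: 06F20. Secondary: 06D35, 11F67, 52B20, 52B45.}

\begin{document}

\begin{abstract}
For a unital $\ell$-group $(G,u)$, let $G[1/k]$ be obtained by
adjoining $u/k$. We classify the finitely presented unital
$\ell$-groups whose maximal spectrum has dimension at most two, up to
the relation ``$G[1/k]\cong H[1/k]$ for all large $k$''. The invariants
are topological type, finitely many germs, and finitely many Ehrhart
quasi-polynomials. The germs are in turn classified by the fundamental
groups of certain $3$-manifolds fibered over the modular curves
$X_1(q)$. The relation is decidable, and it follows from a single
isomorphism $G[1/k]\cong H[1/k]$ with $k$ prime to the denominators of
the two presentations. We then show that it is strictly coarser than
isomorphism, already for two generators. The obstruction is a reciprocity
law with values in the homology of congruence subgroups. It also shows
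that, over the integers, equicomplementable polygons need not be
equidecomposable.
\end{abstract}

\maketitle

\section{Introduction}
Our background references are \cite{gla} and \cite{mun11}. A {\it unital
$\ell$-group} is a lattice-ordered abelian group with a distinguished
element $u$ such that every element lies below some multiple of $u$.
These structures form a category equivalent to that of MV-algebras
\cite{mun86}, so all results below are also results on MV-algebras.

Cabrer and Mundici \cite{cabmun} characterized the finitely presented
unital $\ell$-groups as those having a basis. One then wants to know
when two bases, or two presentations, describe the same object. Without
the unit the answer is topological: by Beynon's duality \cite{bey},
isomorphism amounts to PL homeomorphism of polyhedra. Thus it is
undecidable in general \cite{glamad}, while in dimension two it reduces
to the classification of surfaces. With the unit, the homeomorphisms must
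have integer coefficients, and the question becomes arithmetic.
Busaniche, Cabrer and Mundici \cite{bcm} encode unital $\ell$-groups by
sequences of weighted complexes, but this gives no decision procedure.
The decision problem is raised in \cite{mun19}. To our knowledge, no
complete set of computable invariants has been given in dimension two,
even for two generators.

Let $G[1/k]$ denote the coproduct of $(G,u)$ with $(\frac1k\Z,1)$. For
MV-algebras this is the free product with the $(k+1)$-element chain. Call
$G$ and $H$ {\it eventually isomorphic} if $G[1/k]\cong H[1/k]$ for all
sufficiently large $k$. In Theorem \ref{theorem:main} we classify, up to
eventual isomorphism, all finitely presented unital $\ell$-groups of
dimension at most two, with any number of generators. We also prove that
eventual isomorphism is decidable for them. The invariants are invariants
of $G$ itself. Their local part is non-commutative: at a point of
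denominator $q$ it lies in a group that maps onto the fundamental group
of the modular curve $X_1(q)$.

One might expect these invariants to determine $G$. In Theorem
\ref{theorem:exotic} we show that they do not. For instance, a square
with a small square hole need not be equivalent to the same square with
the hole sheared by an integer matrix (Example \ref{example:nine}). We do
not decide isomorphism itself in dimension two. That problem remains
open, and Theorem \ref{theorem:exotic} shows that its solution requires
further invariants.

Several of our tools come from other fields. Nodes and their slides
belong to integral affine geometry; see Symington \cite{sym} and
Kontsevich and Soibelman \cite{konsoi}. The link between subdivisions of
cones and modular symbols goes back to Manin \cite{man}, and was used in
birational geometry by Kontsevich, Pestun and Tschinkel \cite{kpt}. The
closest work on polygons is that of Greenberg \cite{gre}, who studies
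piecewise $\SL_2(\Z)$ maps with rational translations, and that of Haase
and McAllister \cite{haamca} and Turner and Wu \cite{turwu} on
discontinuous equidecompositions. In particular, it is shown in
\cite{turwu} that Ehrhart functions alone do not classify rational
polygons.

\section{Preliminaries}
\subsection{Unital $\ell$-groups and rational polyhedra}
A {\it rational polyhedron} is a finite union of simplexes with rational
vertices. In any $\R^n$ we write $\Lambda_k=\frac1k\Z^n$. The {\it
denominator} of a rational point is the least $k$ such that $\Lambda_k$
contains it. A {\it $k$-map} is a continuous map with finitely many
affine pieces $z\mapsto Az+b$, where $A$ is an integer matrix and
$b\in\Lambda_k$. A {\it $k$-homeomorphism} is a $k$-map whose inverse is
a $k$-map. For $k=1$ we speak of {\it $\Z$-maps} and {\it
$\Z$-homeomorphisms}. On open subsets of polyhedra these terms are
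understood locally.

If $w$ is a primitive integer vector, the segment $[z,z+tw]$ has {\it
lattice length} $|t|$. A $k$-homeomorphism preserves lattice length and
membership in each $\Lambda_{kj}$.

Let $\M(P)$ be the $\ell$-group of $\Z$-maps $P\to\R$, with unit $1$. We
use the following duality \cite{mun11}, \cite[Theorem 3.1]{bcm}. From a
finite presentation of a unital $\ell$-group $G$ one computes a rational
polyhedron $P\subseteq[0,1]^n$ with $G\cong\M(P)$. The maximal spectrum
of $G$ is homeomorphic to $P$. Moreover, $\M(P)\cong\M(Q)$ iff $P$ and
$Q$ are $\Z$-homeomorphic. The {\it dimension} of $G$ is that of $P$.

Adjoining a generator $t$ with $kt=u$ gives
$\M(P)[1/k]\cong\M(P\times\{1/k\})$. Hence
\begin{equation}\label{equation:duality}
\M(P)[1/k]\cong\M(Q)[1/k]\quad\text{iff}\quad
P\text{ and }Q\text{ are $k$-homeomorphic.}
\end{equation}
If $k$ is prime to $N$, then $\Lambda_k\cap\Lambda_N=\Lambda_1$ and
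$\Lambda_k+\Lambda_N=\Lambda_{kN}$. The first identity yields:

\begin{lemma}\label{lemma:descent}
Let $k$ be prime to $N$. An affine piece of a $k$-map that sends some
point of $\Lambda_N$ into $\Lambda_N$ has integer coefficients.
\end{lemma}

\subsection{Singular points and faces}
From now on $P$ and $Q$ are rational polyhedra of dimension at most two,
with triangulations whose vertices lie in $\Lambda_N$.

Every rational plane is affinely $\Z$-homeomorphic to
$E_d=\R^2\times\{1/d\}$, where the {\it index} $d$ is the least
denominator of its points. A point of $P$ is {\it regular} if it has a
neighborhood $\Z$-homeomorphic to an open subset of some $E_d$. The other
points form the {\it singular set} $\Sigma(P)$.

\begin{lemma}\label{lemma:singular}
The set $\Sigma(P)$ is a subcomplex of the $1$-skeleton of $P$. If $k$ is
prime to $N$, every $k$-homeomorphism of $P$ onto $Q$ maps $\Sigma(P)$
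onto $\Sigma(Q)$.
\end{lemma}

\begin{proof}
Interior points of triangles are regular, with index dividing $N$.
Suppose $h$ is a $k$-homeomorphism of a neighborhood of $z\in P$ onto an
open subset of $E_d$, where $d\mid N$.

If $z$ is a vertex, translate $E_d$ by a vector of $\Lambda_k$ so that
$h(z)\in\Lambda_N$. By Lemma \ref{lemma:descent}, $z$ is regular.

If $z$ lies inside an edge $e$, then $e$ belongs to exactly two
triangles. Near some point of $e$ the map $h$ is affine on each of them.
Extend these two affine maps to the whole triangles, and translate so
that an endpoint of $e$ goes into $\Lambda_N$. By Lemma
\ref{lemma:descent}, every point inside $e$ is regular.

Since $\Sigma(P)$ is closed, both assertions follow.
\end{proof}

We regard $\Sigma(P)$ as a graph with vertex set
$V(P)=\Sigma(P)\cap\Lambda_N$. All its edges then have lattice length
$1/N$. The germs of triangles along an edge are the {\it sheets} at that
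edge. The components of $P\setminus\Sigma(P)$ are the {\it faces} of $P$.
The {\it Ehrhart function} of a face $X$ is $j\mapsto|X\cap\Lambda_j|$.
By Ehrhart's theorem it is a quasi-polynomial of degree two, with $N$ as
a period.

A {\it $\Z$-surface} is a surface with an atlas of charts into $\R^2$
whose transition maps are $\Z$-homeomorphisms. The sets $\Lambda_j$ and
the notion of $k$-map make sense on any $\Z$-surface. The index $d$ is
constant on a face $X$, and we make $X$ a $\Z$-surface by composing its
charts with $(x,y,1/d)\mapsto(dx,dy)$. This {\it normalization} turns
$\Lambda_{dj}$ into $\Lambda_j$, and $k$-homeomorphisms into
$k/\gcd(k,d)$-homeomorphisms, and conversely.

\subsection{Corners and modular curves}
Let $\Aff=\GL_2(\Z)\ltimes\Z^2$, and let $\Aff^+$ be its
orientation-preserving subgroup. The points of $\R^2$ of denominator $q$
form one $\Aff^+$-orbit. Fix one of them, and let $\Gamma_q$ be its
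stabilizer in $\Aff^+$. Taking linear parts identifies $\Gamma_q$ with a
conjugate of the congruence subgroup $\Gamma_1(q)$.

Regard $\R$ as the universal cover of the circle of rays at this point.
Let $D\subseteq\R$ consist of the lifts of rational rays, and let
$\widetilde\Gamma_q$ be the group of all lifts of elements of $\Gamma_q$.
The stabilizer of $a\in D$ is generated by a lift of a shear. This lift
fixes $a+\pi\Z$, and its powers push every other point toward either end
of its complementary interval. Let $U_q$ be the normal subgroup generated
by all these stabilizers, and put
$$\Pi_q=\widetilde\Gamma_q/U_q.$$
For $q\geq5$, the quotient of $\Pi_q$ by the full turn is the fundamental
group of the compact modular curve $X_1(q)$.

The {\it corners} of $P$ at $v\in V(P)$ are the components of a small
conical neighborhood of $v$ with $\Sigma(P)$ removed. Orient a corner and
normalize the face containing it. The corner is then a sequence of planar
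sectors, glued along rays by elements of $\Aff^+$. So, for a suitable
$q$, it is one of the following:
\begin{itemize}
\item a {\it sector} $[a,b]$, with $a<b$ in $D$;
\item a {\it cone} $\R/\langle g\rangle$, where $g\in\widetilde\Gamma_q$
moves every point to the right.
\end{itemize}
Germs of orientation-preserving $\Z$-homeomorphisms between corners
correspond to increasing bijections that are given by elements of
$\widetilde\Gamma_q$ between finitely many breakpoints in $D$. We call
these {\it isomorphisms}.

\begin{lemma}\label{lemma:corner}
\begin{itemize}
\item[(i)] $[a,b]\cong[a',b']$ iff some $g\in\widetilde\Gamma_q$
satisfies $ga=a'$ and $gb\in U_qb'$. In that case the isomorphism can be
chosen to agree near $a$, and near $b$, with any prescribed elements of
$\widetilde\Gamma_q$ sending $a$ to $a'$, and $b$ to $b'$.
\item[(ii)] $\R/\langle g\rangle\cong\R/\langle g'\rangle$ iff $g$ and
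$g'$ are conjugate in $\Pi_q$.
\item[(iii)] These conditions are decidable, uniformly in $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Consecutive pieces of an isomorphism differ by an element fixing a
breakpoint. So all pieces are congruent modulo $U_q$, and the conditions
in (i) and (ii) are necessary.

For sufficiency we use a cancellation argument of the kind familiar from
purely infinite algebras. Say that the isomorphism class of $[a,b]$ has
{\it source} $\widetilde\Gamma_qa$ and {\it target}
$\widetilde\Gamma_qb$. Multiply classes by $[a,b][b,c]=[a,c]$.

We first show that if $\xi$ and $\eta$ have the same source, then
$\eta=\xi\zeta$ for some $\zeta$. Let $\xi=[a,c]$ and $\eta=[a,b]$.
Choose $t\in D$ slightly above $\max(a,c-\pi)$. Apply the identity on
$[a,t]$, and on $[t,c]$ a power of a shear fixing $t$. This brings $c$ as
close to $t$ as we please. After finitely many such steps $c<b$, as
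required. Symmetrically, if $\xi$ and $\eta$ have the same target, then
$\eta=\zeta\xi$ for some $\zeta$.

Now suppose $\xi\eta=\xi\eta'$. Write $\eta=\epsilon\eta$, then
$\eta'=\eta\zeta$, and then $\epsilon=\omega\xi$. We get
$\epsilon\eta'=\eta'$, whence
$\eta=\omega\xi\eta=\omega\xi\eta'=\eta'$. So left cancellation holds,
and by symmetry so does right cancellation.

In (i) we may assume $a=a'$ and $b'\in U_qb$. Every generator $h$ of
$U_q$ has a fixed point in each interval of length greater than $\pi$.
Thus $[a_0,c]\cong[a_0,hc]$ whenever $c>a_0+\pi$: use the identity up to
a fixed point, and $h$ after it. For $a_0$ sufficiently negative it
follows that $[a_0,b]\cong[a_0,b']$. Cancelling $[a_0,a]$ gives
$[a,b]\cong[a,b']$. To prescribe the ends, map two small end sectors by
the given elements, and apply cancellation to the remaining middle parts.

In (ii) we may assume $g'\in U_qg$. Then $[a,ga]\cong[a,g'a]$ by (i), and
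this isomorphism descends to the cones.

For (iii), one can decide whether two rational rays are
$\Gamma_q$-equivalent, since $\Gamma_q$ is a congruence subgroup. If the
ends of the two sectors are equivalent, choose $g$ with $ga=a'$ and $h$
with $hgb=b'$. The condition in (i) says that $h\in U_q$. So it suffices
to solve the conjugacy problem in $\Pi_q$.

The group $\widetilde\Gamma_q$ is the fundamental group of
$\Gamma_q\backslash\SL_2(\R)$. This is the interior of a compact
orientable $3$-manifold with one boundary torus for each cusp. The
subgroup $U_q$ is normally generated by closed horocycles, one on each
torus. So $\Pi_q$ is the fundamental group of a closed orientable
$3$-manifold, and such groups are conjugacy separable \cite{hwz}. A
finite presentation of $\Pi_q$ is computable from $q$ by the
Reidemeister--Schreier method. Enumerating both the consequences of the
relations and the finite quotients now decides conjugacy.
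\end{proof}

\section{Nodes and lattice triangulations}\label{section:nodes}
In Proposition \ref{proposition:lattice} below we give a sufficient
condition for a $\Z$-surface to be built from unimodular triangles of
$\Lambda_k$, for all large $k$. For $\sigma\in\Z$ put
$$\theta_{c,\sigma}(x,y)=\bigl(x,\ y+\sigma\max(0,x-c)\bigr).$$
This is a $k$-homeomorphism of $\R^2$ whenever $\sigma c\in\frac1k\Z$.

\begin{definition}
A {\it nodal $k$-structure} on a $\Z$-surface is an atlas of
$k$-homeomorphisms onto open subsets of $\R^2$, with affine transition
maps, on the complement of a discrete set of {\it nodes}. Each node must
have a neighborhood $k$-homeomorphic to a disc centered at a point
$(c,y_0)$, in which the atlas consists of the identity off the upward
ray and of $\theta_{c,\sigma}$ off the downward ray. We call $\sigma$ the
{\it charge} of the node and the line $x=c$ its {\it axis}. For $k=1$ we
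say {\it nodal structure}, and we call $\pm c\in(\Q/\Z)/\pm$ the {\it
type} of the node.
\end{definition}

Up to a linear shear, reflection in the axis preserves this model,
changing $c$ to $-c$. Passing to the coordinates $\theta_{c,\sigma}$ and
then reflecting $y$ also preserves it, exchanging the two rays. Neither
operation changes $\sigma$. So no orientation is needed.

A {\it geodesic} is a path that is straight in the charts of the atlas.
In a nodal structure, a co-oriented geodesic of rational direction has an
equation $m\cdot z=c$, with $m$ primitive and pointing to the positive
side. Its {\it level} $c\bmod\Z$ does not depend on the chart.

Let $e$ be an embedded directed geodesic segment with no node in its
interior. Choose a chart in which $e$ points upward along $x=c$, and let
$\sigma c\in\frac1k\Z$. To {\it reglue along $e$ by $\sigma$} is to
replace this chart, near the interior of $e$, by its composite with
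$\theta_{c,\sigma}$. Suppose each endpoint of $e$ either is not a node or
has $e$ on its axis. Then regluing yields a nodal $k$-structure. It adds
$\sigma$ to the charge at the initial point and $-\sigma$ to the charge
at the final point. A node of charge zero is no longer a node. The
underlying $\Z$-surface is unchanged.

Every $\Z$-surface has nodal structures. Take a rational triangulation
such that the star of each vertex lies in a chart that is affine on its
triangles. Use that chart near the vertex and along the adjacent
half-edges. The two charts meeting at the midpoint of an edge differ, up
to $\Aff$, by some $\theta_{c,\sigma}$ along the edge. So at worst they
produce a node there.

A {\it $k$-triangulation} of a compact subsurface of a $\Z$-surface is a
decomposition into triangles, glued edge to edge, each of them
$k$-homeomorphic to $\conv(0,e_1/k,e_2/k)$ with vertices going to
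vertices. Its vertices are exactly the points of $\Lambda_k$ in the
subsurface.

\begin{lemma}\label{lemma:flips}
Let $Y,Y'$ be compact connected surfaces with nonempty boundary and with
$k$-triangulations. Let $\varphi\colon Y\to Y'$ be a homeomorphism that
restricts to a $k$-homeomorphism of the boundaries, and put
$\delta=|Y'\cap\Lambda_k|-|Y\cap\Lambda_k|$. Then
$$|Y'\cap\Lambda_{kj}|-|Y\cap\Lambda_{kj}|=\delta j^2\qquad(j\geq1).$$
If $\delta=0$, then $\varphi|\partial Y$ extends to a $k$-homeomorphism
of $Y$ onto $Y'$.
\end{lemma}

\begin{proof}
By Euler's formula, $Y'$ has $3\delta$ more edges and $2\delta$ more
triangles than $Y$. The first assertion follows from
$1+3(j-1)+(j-1)(j-2)=j^2$.

If $\delta=0$, an isotopy fixing the boundary makes $\varphi$ match the
vertices. Any two triangulations of a compact surface with the same
vertex set, having a vertex on each boundary component, are connected up
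to isotopy by flips \cite{hat}. Here a triangle may have identified
vertices or edges. A flip exchanges the diagonals of a quadrilateral
formed by two triangles. Both before and after the flip, this
quadrilateral is $k$-homeomorphic to $[0,1/k]^2$, with the same
parametrization of its sides. Composing these identifications gives the
required extension.
\end{proof}

\begin{proposition}\label{proposition:lattice}
Let $Y$ be a compact connected subsurface of a $\Z$-surface with a nodal
structure, bounded by geodesic polygons that miss the nodes. Suppose that
for each nonzero type the charges of the nodes of that type in $Y$ add up
to zero. For each large $k$, move the vertices of $\partial Y$ by
$O(1/k)$ to points of $\Lambda_k$, and rejoin them by geodesics. Then for
all sufficiently large $k$ the resulting subsurface $Y_k$ has a
$k$-triangulation.
\end{proposition}

\begin{proof}
We first draw a graph that does not depend on $k$. We then perturb it and
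reglue along it, so that all nodes lie in $\Lambda_k$.

\medskip
\noindent{\it Step 1: the graph.}
The charge of a node of type $\pm\tau$ is a multiple of $\den\tau$.
Regluing along short segments of the axes, we split the nodes of nonzero
type into nodes of charge $\pm\den\tau$. By hypothesis these can be
grouped into pairs of equal type and opposite charge.

Join the two nodes of each pair by an embedded polygonal arc in the
interior of $Y$, whose edges are geodesics of rational direction and
whose first and last edges lie on the axes. Since arcs do not disconnect
$Y$, we can take these arcs pairwise disjoint and away from the other
nodes.

Co-orient each arc. Its first and last edges have levels that are equal
or opposite. In the second case, reroute the end of the arc so that it
reaches the node along the other ray of the axis. Thus both edges have
the same level $\tau$.

Next, cut off each corner of the arc by a short convex chain. Since every
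rational planar cone has a unimodular subdivision, we can arrange that
the primitive directions of consecutive edges always form a lattice
basis. At each corner there is then a chart in which these directions are
$(1,0)$ and $(1,1)$. The two edges have equations
\begin{equation}\label{equation:corner}
y=c,\qquad y-x=c',
\end{equation}
and after changing the signs of both coordinates if necessary, their
levels are $c$ and $c'$. In this chart draw a short vertical segment
through the corner, and call it a {\it wall}.

Finally, attach to each node of type zero a short segment of its axis,
called a {\it tail}. Let $\Theta$ be the union of all arcs, walls and
tails. Choose a simplicial triangulation $\mathcal T$ of $Y$ by geodesic
triangles that contains $\Theta$ as a subcomplex. By first laying a thin
triangle along each boundary edge, we can avoid new vertices on
$\partial Y$.

\medskip
\noindent{\it Step 2: moving the nodes.}
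Fix a large $k$. On each arc keep the lines of the first and last edge.
Translate every other edge by $O(1/k)$, so that its level becomes
congruent to $\tau$ modulo $\frac1k\Z$. Move each wall with its corner.
By (\ref{equation:corner}), the wall now lies on the line
$x=c-c'\in\frac1k\Z$. So we can move its endpoints by $O(1/k)$ into
$\Lambda_k$. Likewise move the free end of each tail into $\Lambda_k$,
along the axis. This gives a graph $\Theta_k$, and a corresponding
perturbation $\mathcal T_k$ of $\mathcal T$ that triangulates $Y_k$ and
contains $\Theta_k$.

Reglue by $-1$ along each wall, directed upward. This is allowed in a
nodal $k$-structure, and it straightens the corner. Every arc is now a
geodesic joining two nodes of charges $\sigma$ and $-\sigma$ along their
axes. In every chart its equation has constant term congruent to
$\pm\tau$ modulo $\frac1k\Z$, and $\sigma\tau\in\Z$. So we may reglue
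along it by $-\sigma$, which removes both nodes. Lastly, reglue along
each tail so as to carry the charge to its free end.

We obtain a nodal $k$-structure whose nodes in $Y_k$ are endpoints of
walls and tails, hence lie in $\Lambda_k$. The triangles of
$\mathcal T_k$ are still geodesic, because we reglued only along edges.

\medskip
\noindent{\it Step 3: moving the other vertices.}
A vertex $w\notin\Lambda_k$ of $\mathcal T_k$ is interior and is not a
node. So a chart at $w$, continued affinely on each triangle, maps the
star of $w$ onto a polygon that is star-shaped about $w$. The triangles
of $\mathcal T_k$ converge to those of $\mathcal T$, and the linear parts
of the maps gluing them do not depend on $k$. Hence these polygons
converge to a fixed polygon, which is star-shaped about all points near
the limit of $w$.

For large $k$ we can therefore move $w$ by $O(1/k)$ into $\Lambda_k$, and
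redraw the edges at $w$ as straight segments in this chart. All triangles
change by $O(1/k)$ only, so the same argument applies to the next vertex.
The number of vertices does not depend on $k$. In the end every triangle
is, in a chart, a triangle with vertices in $\Lambda_k$. Subdividing each
of them at all its points of $\Lambda_k$ gives a $k$-triangulation.
\end{proof}

\section{Classification in dimension two}

\begin{theorem}\label{theorem:main}
Let $G=\M(P)$ and $H=\M(Q)$ be finitely presented unital $\ell$-groups of
dimension at most two, where $P$ and $Q$ have triangulations with
vertices in $\Lambda_N$. The following are equivalent:
\begin{itemize}
\item[(i)] $G[1/k]\cong H[1/k]$ for all sufficiently large $k$.
\item[(ii)] $G[1/k]\cong H[1/k]$ for some $k$ prime to $N$.
\item[(iii)] There is a homeomorphism of $P$ onto $Q$ that maps
$\Sigma(P)$ onto $\Sigma(Q)$, is a $\Z$-homeomorphism near $\Sigma(P)$,
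and maps every face to a face with the same Ehrhart function.
\end{itemize}
Whether these conditions hold is decidable from presentations of $G$ and
$H$.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is trivial. Call a homeomorphism
$P\to Q$ {\it admissible} if it maps $\Sigma(P)$ onto $\Sigma(Q)$ and
$V(P)$ onto $V(Q)$, is a $\Z$-homeomorphism near each point of $V(P)$,
and preserves the Ehrhart functions of faces. A homeomorphism as in (iii)
is admissible.

\medskip
\noindent{\it Claim 1.} If an admissible homeomorphism exists, then (iii)
holds.

\medskip
Such a homeomorphism matches the edges, the sheets and the corners of $P$
with those of $Q$. Let $e$ be an edge of $\Sigma(P)$. The affine piece
along $e$ at one endpoint maps $e$ onto the matching edge by a
$\Z$-homeomorphism, as both edges have lattice length $1/N$. In the same
way, each sheet at $e$ is mapped onto the matching sheet by an affine
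$\Z$-homeomorphism extending this map. Fix one such map for each sheet.

By Lemma \ref{lemma:corner}(i), we can choose the isomorphism on each
sector so that it agrees with the chosen maps near its two bounding
sheets. On the cones we keep the given maps. Together these maps form a
$\Z$-homeomorphism between neighborhoods of $\Sigma(P)$ and $\Sigma(Q)$.
It matches edges, sheets and oriented corners as before. By uniqueness of
collars in surfaces, its germ extends to a homeomorphism $P\to Q$ that
matches the faces as before. This proves Claim 1.

\medskip
\noindent{\it Claim 2.} If (ii) holds, then an admissible homeomorphism
exists.

\medskip
By (\ref{equation:duality}) there is a $k$-homeomorphism
$f\colon P\to Q$. By Lemma \ref{lemma:singular} it matches the singular
sets and the faces. The Ehrhart functions of matching faces agree on all
multiples of $k$. These meet every residue class modulo $N$ infinitely
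often, so the two quasi-polynomials coincide.

Let $C$ be a component of $\Sigma(P)$, and let $C'=f(C)$. Suppose $f$
maps some vertex of $C$ to a vertex. Since $f$ preserves lattice length,
it then maps the vertices of $C$ onto those of $C'$. By Lemma
\ref{lemma:descent}, $f$ is a $\Z$-homeomorphism near each of them.

Suppose instead that no vertex of $C$ goes to a vertex. Then every point
of $C'$ either lies inside an edge or is the image of a point inside an
edge. So $C'$ is a circle. Moreover, each of its points has a
neighborhood $k$-homeomorphic to an open subset of a {\it book}, that is,
of a rational line with finitely many rational half-planes attached
along it.

Near a general point of $C'$, two such charts differ by a map that is
affine on the line and on each half-plane. This map extends to a
$k$-homeomorphism of the whole books. Hence along any path in $C'$ we can
choose charts that take values in one book and agree on $C'$. Translation
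of a book along its line by lattice length $1/k$ is a $k$-homeomorphism.
So for each integer $j$, the rotation of $C'$ by lattice length $j/k$
extends near any point to a $k$-homeomorphism that carries the sheets
along.

For $v\in V(P)\cap C$ we have $f(v)\in\Lambda_{kN}$. Thus its distance
along $C'$ from a vertex lies in $\frac1{kN}\Z=\frac1N\Z+\frac1k\Z$. A
suitable rotation therefore takes one, and hence all, of the points
$f(v)$ to vertices. Extend this rotation to a homeomorphism of $Q$ that
is supported near $C'$, is isotopic to the identity, and is a
$k$-homeomorphism near each $f(v)$. After composing $f$ with it we can
again apply Lemma \ref{lemma:descent} at the vertices of $C$. Treating
all components in this way proves Claim 2, and with it
(ii)$\Rightarrow$(iii).

\bigskip
To prove (iii)$\Rightarrow$(i), let $\varphi$ be as in (iii). Fix a face
$X$ and put $X'=\varphi(X)$. The two faces have the same index, and we
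normalize them. It suffices to find, for all large $k$, a
$k$-homeomorphism $X\to X'$ that agrees with $\varphi$ outside a compact
set.

If $X$ is compact, first choose rational points of equal denominator in
$X$ and $X'$. Their neighborhoods are $\Z$-homeomorphic with either
orientation. So we can isotope $\varphi$ to be a $\Z$-homeomorphism near
the first point, mapping it to the second.

In all cases there is now a compact connected subsurface $Y\subseteq X$,
with nonempty polygonal boundary, such that $\varphi$ is a
$\Z$-homeomorphism near the closure of $X\setminus Y$. Put
$Y'=\varphi(Y)$. Construct nodal structures on $X$ and $X'$ as in Section
\ref{section:nodes}, from triangulations and charts that correspond under
$\varphi$ near $\partial Y$. After a small move of $\partial Y$, it
misses the nodes, and $\varphi$ is affine near it.

Let $s(\tau)$ and $s'(\tau)$ be the total charges of type $\pm\tau$ in
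$Y$ and $Y'$. Lines of any given level are dense in the plane. So for
each nonzero type we can reglue along a short geodesic of that level
crossing $\partial Y$, and along its image under $\varphi$. We choose the
amount so that
\begin{equation}\label{equation:neutral}
s(\tau)=0\qquad\text{for all }\tau\neq0.
\end{equation}

Define $Y_k$ as in Proposition \ref{proposition:lattice}, and put
$Y'_k=\varphi(Y_k)$. The faces have the same Ehrhart function, and
$\varphi$ is a $\Z$-homeomorphism outside $Y_k$. Therefore
\begin{equation}\label{equation:counts}
|Y_k\cap\Lambda_j|=|Y_k'\cap\Lambda_j|\qquad\text{for all }j.
\end{equation}

\medskip
\noindent{\it Claim 3.} $s'(\tau)=0$ for all $\tau\neq0$.

\medskip
To prove this we may multiply all charts of $X$ and $X'$ by a large
integer $m$ that is congruent to $1$ modulo the denominators of all the
types. This preserves types, charges, and the equality of the Ehrhart
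functions. We may thus assume that a chart in the interior of $Y'$
contains a segment $[-1,2]\times\{y_0\}$, with $y_0$ rational.

Represent the nonzero types by numbers $\tau\in(0,1/2]$. On $[0,1]$
consider the $\Z$-map $\sum_\tau s'(\tau)\max(0,x-\tau)$. Extend it
linearly to $[1,2]$ so that it vanishes at $2$, and by zero elsewhere.
Then add a large multiple of the trapezoid function with corners
$(-1,0),(0,1),(1,1),(2,0)$. The result is a $\Z$-map $\lambda$ that is
positive on $(-1,2)$ and zero elsewhere. Write $\lambda''(c)$ for the
jump of its slope at $c$. Then $\lambda''(\tau)=s'(\tau)$, and all other
breakpoints are integers.

Cut $Y'$ along the segment and insert the region
$\{y_0\leq y\leq y_0+\lambda(x)\}$, attaching its top to the upper side
of the cut by vertical projection. We get a new $\Z$-surface $Y''$, with
the same boundary and topological type. In the coordinates of the
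inserted region, the old chart above the cut is $(x,y-\lambda(x))$. So
$Y''$ has a nodal structure with one new node of charge $-\lambda''(c)$
for each breakpoint $c$. Its total charge of every nonzero type is zero.
The insertion adds
$$L(j)=j\sum_{i\in\Z}\lambda(i/j)$$
points of $\Lambda_j$.

Apply Proposition \ref{proposition:lattice} to $Y$ and $Y''$. By Lemma
\ref{lemma:flips} and (\ref{equation:counts}), for each large $k$ there
is $\delta_k$ such that $L(kj)=\delta_kj^2$ for all $j$. Letting
$j\to\infty$ gives $\delta_k=k^2\int\lambda$. Hence
$L(k)=k^2\int\lambda$ for all large $k$.

On the other hand, Poisson summation gives
$$L(k)=k^2\int\lambda-\frac1{2\pi^2}\sum_{n\geq1}\frac{F(nk)}{n^2},
\qquad\text{where }F(j)=\sum_c\lambda''(c)\cos(2\pi jc).$$
The series thus vanishes for all large $k$. As $F$ is bounded, M\"obius
inversion shows that $F(k)=0$ for all large $k$. As $F$ is periodic, it
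vanishes identically. The constant function and the functions
$j\mapsto\cos(2\pi j\tau)$, $\tau\in(0,1/2]$, are linearly independent.
So every $s'(\tau)$ is zero, which proves Claim 3.

\bigskip
By (\ref{equation:neutral}) and Claim 3, Proposition
\ref{proposition:lattice} applies to both $Y$ and $Y'$. For large $k$,
Lemma \ref{lemma:flips} and (\ref{equation:counts}) give a
$k$-homeomorphism $Y_k\to Y'_k$ that agrees with $\varphi$ on the
boundary. Extend it by $\varphi$. Doing this for every face, we conclude
from (\ref{equation:duality}) that (i) holds.

\bigskip
It remains to decide whether an admissible homeomorphism exists. The set
$\Sigma(P)$ is computable. Indeed, in a unimodular triangulation an edge
is regular iff it lies in exactly two triangles, and the denominators of
the two opposite vertices add up to a multiple of the greatest common
divisor of the denominators of its endpoints. This is the condition for
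placing the two triangles side by side in one plane. A vertex is regular
iff its link is a circle, the edges at it are regular, and its cone is
isomorphic to that of a full turn. Lemma \ref{lemma:corner} decides the
last condition.

A homeomorphism respecting the graphs $\Sigma(P)$ and $\Sigma(Q)$
determines a graph isomorphism, and bijections between the sheets, the
oriented corners and the faces. There are finitely many such data. Cut
$P$ and $Q$ open along their singular sets. The classification of compact
surfaces then decides whether a given datum comes from a homeomorphism.
If it does, it comes from an admissible one iff the following hold:
\begin{itemize}
\item matching vertices have equal denominators, and the affine maps
between matching edges are $\Z$-homeomorphisms;
\item matching oriented corners have the same index and are isomorphic;
\item matching faces have the same Ehrhart function.
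\end{itemize}
For sufficiency, note that the maps on corners and edges agree on common
rays, since they preserve lattice length. The first condition is checked
by linear algebra over $\Z$, and the second by Lemma \ref{lemma:corner}.
The third is checked by comparing the first $3N$ values. This completes
the proof of Theorem \ref{theorem:main}. \hfill$\Box$

\section{Eventually isomorphic unital $\ell$-groups that are not
isomorphic}
Call two rational polygons {\it equidecomposable} if they have
dissections into rational triangles that correspond under elements of
$\Aff$. Thus $\Z$-homeomorphic polygons are equidecomposable. In Theorem
\ref{theorem:exotic} below we construct polygons that satisfy the
conditions of Theorem \ref{theorem:main} and are not even
equidecomposable.

By a {\it step function} we mean a $\Z^2$-periodic function $\R^2\to\Q$
that is constant on the open cells of a periodic rational triangulation.
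We ignore null sets. The next lemma says that Manin's relations
\cite{man} have no nonzero solution of this kind.

\begin{lemma}\label{lemma:period}
If a step function $f$ satisfies
$$f(x,y)=f(y,x)=-f(-x,y),\qquad f(x,y)=f(x+y,y)+f(x,x+y),$$
then $f=0$.
\end{lemma}

\begin{proof}
Suppose $f$ jumps across a segment of a line $px+ry=\text{const}$, with
$p,r$ coprime and nonzero. Choose $|p|+|r|$ maximal. Since $f$ is odd in
each variable, we may assume $p,r>0$. Then $f(x+y,y)$ jumps across a
segment of a line $px+(p+r)y=\text{const}$, and so must one of the other
two terms of the relation. This means that $f$ jumps across a line with
normal $(p,p+r)$ or $(-r,p+r)$, contradicting maximality. So $f$ jumps
only across horizontal and vertical lines.

Put $J_a(y)=f(a^+,y)-f(a^-,y)$, and let $\nu(a,b)$ be the jump of $J_a$
at $b$. Then $\nu$ is supported on finitely many rational points of
$\R^2/\Z^2$, and $\nu(a,b)=\nu(b,a)$. Comparing jumps across $x=a$ in the
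three-term relation gives $J_a(y)=J_a(a+y)$. Hence
$\nu(a,b)=\nu(a,a+b)$. These two symmetries generate $\GL_2(\Z)$, so the
value of $\nu$ at a point depends only on its denominator.

Suppose $\nu\neq0$. Let $n$ be the largest denominator at which $\nu$
takes a nonzero value $\nu_n$. On the circle $a=1/n$ all denominators are
multiples of $n$, and exactly $n$ points have denominator $n$. So the
jumps of the periodic function $J_{1/n}$ add up to $n\nu_n\neq0$, which
is absurd.

Thus every $J_a$ is constant. Being odd, it is zero. By symmetry $f$ has
no jumps at all, and being odd, it is zero.
\end{proof}

Let $v\in\R^2$ have denominator $q$. Let $\Gamma_q^\pm$ be its stabilizer
in $\Aff$, which contains $\Gamma_q$ with index two. The following
reciprocity law says that a twist at a single point of denominator $q$
cannot be undone away from the points of that denominator.

\begin{proposition}\label{proposition:reciprocity}
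Let $R$ be a rational polygon whose only point of denominator $q$ is $v$.
Let $\gamma\in\Gamma_q^\pm$, and let $B$ be a rational polygon with $v$
in its interior such that $B\cup\gamma B\subseteq R$. If the closures of
$R\setminus B$ and $R\setminus\gamma B$ are equidecomposable, then the
class of $\gamma$ in $H_1(\Gamma_q^\pm;\Q)$ is zero.
\end{proposition}

\begin{proof}
Put $\Gamma=\GL_2(\Z)$. The points of denominator $q$ in $\R^2/\Z^2$ form
a finite $\Gamma$-orbit $O$, with stabilizer $\Gamma_q^\pm$. Let $W$ be
the $\Gamma$-module of step functions that are constant near each point
of $O$.

We first show that $H_1(\Gamma;W)=0$. Recall that $\Gamma$ is the amalgam
$A_1*_{A_0}A_2$ of the following finite groups. The group $A_0$ is
generated by $(x,y)\mapsto(y,x)$ and $-1$. The groups $A_1$ and $A_2$ are
obtained from it by adjoining, respectively, $S(x,y)=(-y,x)$ and
$T(x,y)=(y,-x-y)$. Since $W$ is a rational vector space, the
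Mayer--Vietoris sequence \cite[Chapter VII]{bro} identifies
$H_1(\Gamma;W)$ with the kernel of the map of coinvariants
$W_{A_0}\to W_{A_1}\oplus W_{A_2}$. By averaging, this kernel is
$$\{f\in W^{A_0}\mid f+Sf=0,\ \ f+Tf+T^2f=0\}.$$
These conditions are those of Lemma \ref{lemma:period}, so the kernel is
zero.

For a polygon $C$, let $f_C$ be the sum of the indicator functions of its
integer translates. Let $\Aff$ act on step functions through linear
parts, so that $gf_C=f_{gC}$. Suppose the triangles $C_i$ dissect the
closure of $R\setminus B$, and the triangles $g_iC_i$ dissect the closure
of $R\setminus\gamma B$. Then
$$\sum_i(g_i-1)f_{C_i}+(\gamma-1)f_B=0.$$
No $C_i$ contains a point of denominator $q$. So each $f_{C_i}$ vanishes
near $O$, while $f_B$ lies in $W$ and restricts on $O$ to the indicator
$1_v$ of $v$. Thus $\sum_ig_i\otimes f_{C_i}+\gamma\otimes f_B$ is a
$1$-cycle with coefficients in $W$, and hence a boundary.

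Restriction $W\to\Q^O$ is equivariant, and sends this cycle to
$\gamma\otimes1_v$. Under Shapiro's isomorphism
$H_1(\Gamma;\Q^O)\cong H_1(\Gamma_q^\pm;\Q)$, the latter represents the
class of $\gamma$, up to sign. So that class is zero.
\end{proof}

\begin{theorem}\label{theorem:exotic}
For every $m$ there are $m$ finitely presented unital $\ell$-groups on
two generators that are eventually isomorphic to one another and pairwise
non-isomorphic. They can be chosen of the form $\M(P_i)$, for polygons
$P_i\subseteq[0,1]^2$ that are obtained from one square by removing
$\Aff$-congruent holes, and no two of which are equidecomposable.
\end{theorem}

\begin{proof}
Choose $q$ such that $X_1(q)$ has positive genus, for instance $q=11$.
The group $H_1(\Gamma_q^\pm;\Q)$ consists of the coinvariants of
$H_1(\Gamma_q;\Q)$ under a reflection. It therefore maps onto the
coinvariants of $H_1(X_1(q);\Q)$ under complex conjugation, whose
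dimension is the genus. So some $\gamma\in\Gamma_q$ has a nonzero class
in $H_1(\Gamma_q^\pm;\Q)$.

Take $v$ of denominator $q$ inside the unit square. Let
$R\subseteq[0,1]^2$ be a rational square centered at $v$ and containing
no other point of denominator $q$. Let $B$ be a rational square centered
at $v$, so small that $\gamma B,\ldots,\gamma^mB$ lie in the interior of
$R$. Let $P_i$ be the closure of $R\setminus\gamma^iB$.

The singular set of $P_i$ is its boundary, and its interior is its only
face. These faces have the same Ehrhart function. The identity near
$\partial R$ and the map $\gamma^{j-i}$ near the inner boundary both
preserve orientation, so together they extend to a homeomorphism
$P_i\to P_j$. By Theorem \ref{theorem:main}, the $\M(P_i)$ are eventually
isomorphic.

For $i\neq j$ the class of $\gamma^{j-i}$ is nonzero. By Proposition
\ref{proposition:reciprocity}, $P_i$ and $P_j$ are not equidecomposable.
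In particular $\M(P_i)\not\cong\M(P_j)$.
\end{proof}

By construction the $P_i$ are equicomplementable. So every additive
invariant of rational polyhedra under $\Z$-homeomorphisms takes the same
value on all of them. In Euclidean geometry equicomplementable polytopes
are equidecomposable, by a theorem of Zylev \cite{zyl}. Theorem
\ref{theorem:exotic} shows that this fails for the affine group over the
integers.

\begin{example}\label{example:nine}
Let $v=(1/9,1/3)$ and $\gamma(x,y)=(x+3y-1,\,y)$. Let $R$ and $B$ be the
squares centered at $v$, with sides parallel to the axes, of side $1/9$
and $1/45$. Then $v$ is the only point of denominator $9$ in $R$, and
$\gamma B$ lies in the interior of $R$.

The shear $\gamma$ is a loop around the cusp of $X_1(9)$ given by the
line $y=1/3$. An orientation-reversing element of $\Aff$ preserving this
line has the form $(x,y)\mapsto(-x+ay+b,\,y)$ with $a,b\in\Z$. It cannot
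fix $v$, because $2/9\notin\frac13\Z$. So complex conjugation moves this
cusp. There are eight cusps, and the only homological relation among the
loops around them is that their sum is zero. Since conjugation reverses
the direction of these loops, the class of $\gamma$ in
$H_1(\Gamma_9^\pm;\Q)$ is nonzero.

Hence the unital $\ell$-groups of the closures of $R\setminus B$ and
$R\setminus\gamma B$ are eventually isomorphic, but not isomorphic.
\end{example}

\end{document}
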